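# A short proof of the classification of monomial identities in the Weyl algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg, Roby, Wagner and Yin proved that seven conditions on two words in $D$ and $U$ are equivalent, one of them being equality in the Weyl algebra. Their theorem includes Stanley's conjecture that all such equalities come from swapping adjacent balanced factors. We give a self-contained proof of the whole theorem in about a page. Their normal-form theory is replaced by a single cut of a word, which handles swaps and flips together.

## 1. The theorem

Let $\mathbf k$ be a field of characteristic $0$, and let $\mathcal W=\mathbf k\langle D,U\mid DU-UD=1\rangle$. This algebra acts on $\mathbf k[x]$, with $D$ acting as $d/dx$ and $U$ as multiplication by $x$. For a word $w=w_1\cdots w_n$ in the letters $D$ and $U$, let $\phi(w)$ be the corresponding product in $\mathcal W$.

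The *height* $h_i$ is the number of $U$'s minus the number of $D$'s in $w_1\cdots w_i$. We view $w$ as the walk $0=h_0,h_1,\dots,h_n$ on $\mathbb Z$, whose steps are $\pm1$. Its *final height* is $f(w)=h_n$. Its *height polynomials* are
$$
H(w)=\sum_{i=0}^n z^{h_i},\qquad
H_{\rm NE}(w)=\sum_{i:\,w_i=U}z^{h_{i-1}},\qquad
H_{\rm SE}(w)=\sum_{i:\,w_i=D}z^{h_{i-1}}.
$$

A word $w$ is *balanced* if $f(w)=0$. The word $\omega(w)$ is obtained by reversing $w$ and interchanging $D$ and $U$. For arbitrary words $p,q$ and balanced words $a,b$, there are two kinds of *move*:

- a *balanced commutation* replaces $p\,ab\,q$ by $p\,ba\,q$;
- a *balanced flip* replaces $p\,a\,q$ by $p\,\omega(a)\,q$.

Each move is undone by a move of the same kind.

**Theorem** (Grinberg, Roby, Wagner and Yin [1, Theorem 2.1]). *For any two words $u$ and $v$, the following are equivalent.*

- $\mathcal S_1$: $\phi(u)=\phi(v)$.
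- $\mathcal S_2$: $\phi(u)$ and $\phi(v)$ act equally on $\mathbf k[x]$.
- $\mathcal S_3$: $f(u)=f(v)$ and $H_{\rm NE}(u)=H_{\rm NE}(v)$.
- $\mathcal S_3'$: $f(u)=f(v)$ and $H_{\rm SE}(u)=H_{\rm SE}(v)$.
- $\mathcal S_4$: $f(u)=f(v)$ and $H(u)=H(v)$.
- $\mathcal S_5$: $u$ and $v$ are connected by a sequence of balanced commutations.
- $\mathcal S_6$: $u$ and $v$ are connected by a sequence of balanced flips.

## 2. Previous work and what is new

Stanley conjectured $\mathcal S_1\Leftrightarrow\mathcal S_5$. The theorem was proved in [1]; see also the extended abstract [2]. I know of no other proof.

The proof in [1] occupies Sections 3–5, which contain more than twenty lemmas and propositions. Its hard part is $\mathcal S_4\Rightarrow\mathcal S_5$. The authors define "up-normal" words, determine their shape, and reconstruct them from $f$ and $H$. They then reduce words to this normal form by a minimal-subpath argument and a lexicographic descent. Flips are treated separately afterwards.

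**What is new is the proof**, chiefly Step 1 below. If two words satisfy $\mathcal S_4$, then *at most one move, of whichever kind we choose, makes their first letters agree*. Induction on length then gives both $\mathcal S_5$ and $\mathcal S_6$. We also arrange the argument so that every step is an equivalence. The following parts of [1] are then no longer needed:

- the normal form, with its shape, existence and uniqueness (Propositions 4.2 and 4.4; Lemmas 4.10, 4.13 and 4.14);
- the separate treatment of flips (Lemmas 5.2 and 5.3, and the prior proof of Theorem 2.3);
- the proof that balanced words commute in $\mathcal W$ (Lemmas 3.8–3.10);
- the anti-automorphism of $\mathcal W$ and its action formula (Proposition 3.5).

**Credit.** Steps 2–4 are short forms of known arguments. Step 2 replaces the induction in [1, Lemma 4.5] by a double count, half of which is [1, Remark 4.6]. Step 3 uses the product formula and the comparison of roots from [1, Propositions 3.3 and 3.6]. Step 4 is the standard proof that the action is faithful.

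The scheme "make the first letters agree, cancel, and induct" is familiar from rearrangement theorems for walks with given transition counts; see Diaconis and Freedman [3] and Pevzner [4]. Those theorems allow exchanges of blocks that need not be adjacent or closed, so their conclusion is weaker than $\mathcal S_5$. Futorny, Koshlukov and Schwarz [5] use the scheme for a different problem, the graded polynomial identities of $\mathcal W$. What makes the scheme short here is that a walk with steps $\pm1$ which reaches $-1$ and ends at a height $\ge0$ must come back to $0$.

No result from these papers is assumed below.

## 3. The proof

### Step 1. $\mathcal S_4\Leftrightarrow\mathcal S_5$ and $\mathcal S_4\Leftrightarrow\mathcal S_6$

Fix one of the two kinds of move, and write $u\sim v$ if such moves connect $u$ and $v$.

A commutation exchanges two blocks of the list $h_1,\dots,h_n$. A flip reverses a stretch $h_i,\dots,h_j$ with $h_i=h_j$. Neither changes $f$ or $H$, so $u\sim v$ implies $\mathcal S_4$.

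Conversely, assume $\mathcal S_4$. Setting $z=1$ shows that $u$ and $v$ have the same length $n$. We prove $u\sim v$ by induction on $n$, the case $n=0$ being trivial. Interchanging $D$ and $U$ everywhere negates all heights and takes moves to moves of the same kind. So we may assume $f(u)=f(v)\ge0$.

Suppose the first letters differ, say $u$ begins with $U$ and $v$ begins with $D$. Then $v$ visits height $-1$, and so does $u$, because $H(u)=H(v)$. Cut $u$ just before its first step to $-1$, and again just after its next return to $0$. This return exists because $f(u)\ge0$. We obtain
$$
u=a\,b\,q,\qquad\text{where $a,b$ are balanced, and $b$ begins with $D$ and ends with $U$.}\tag{1}
$$
Both $ba\,q$ and $\omega(ab)\,q$ begin with $D$, as $v$ does.

So after at most one move, which preserves $\mathcal S_4$, we may assume that $u=Lu'$ and $v=Lv'$ for the same letter $L$. Every word $w$ satisfies
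$$
f(Lw)=f(L)+f(w),\qquad H(Lw)=1+z^{f(L)}H(w),
$$
so $u'$ and $v'$ satisfy $\mathcal S_4$. By induction $u'\sim v'$, and hence $u\sim v$.

### Step 2. $\mathcal S_3\Leftrightarrow\mathcal S_3'\Leftrightarrow\mathcal S_4$

Count the positions of a walk first by the step that leaves them, and then by the step that enters them:
$$
H=H_{\rm NE}+H_{\rm SE}+z^{f}=1+zH_{\rm NE}+z^{-1}H_{\rm SE}.
$$
Suppose $f(u)=f(v)$, and let $\Delta$ denote the value at $u$ minus the value at $v$. Then
$$
\Delta H=\Delta H_{\rm NE}+\Delta H_{\rm SE}=z\,\Delta H_{\rm NE}+z^{-1}\Delta H_{\rm SE}.
$$
Solving in the integral domain $\mathbb Z[z,z^{-1}]$ gives $\Delta H_{\rm SE}=z\,\Delta H_{\rm NE}$ and $\Delta H=(1+z)\,\Delta H_{\rm NE}$. So if one of the three differences vanishes, all three do.

### Step 3. $\mathcal S_2\Leftrightarrow\mathcal S_3'$

Apply the letters of a word $w$ to $x^s$ from right to left, computing in $\mathbf k[x,x^{-1}]$. The letter $w_i$ meets the exponent $s+f(w)-h_i$. If $w_i=D$, it contributes this exponent as a factor, and $h_i=h_{i-1}-1$. Hence
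$$
\phi(w)\,x^s=P_w\bigl(s+f(w)+1\bigr)\,x^{s+f(w)},
\qquad\text{where}\quad P_w(t)=\prod_{i:\,w_i=D}(t-h_{i-1}).\tag{2}
$$
The roots of the monic polynomial $P_w\in\mathbb Z[t]$ are the exponents in $H_{\rm SE}(w)$, with multiplicity. So $P_w$ and $H_{\rm SE}(w)$ determine each other, and (2) gives $\mathcal S_3'\Rightarrow\mathcal S_2$.

Conversely, assume $\mathcal S_2$, and recall that $\mathbb Z\subseteq\mathbf k$. For all large $s$, the coefficients in (2) for $u$ and $v$ are nonzero. Comparing exponents gives $f(u)=f(v)$. Comparing coefficients then shows that $P_u$ and $P_v$ agree at all large integers. Thus $P_u=P_v$, and $\mathcal S_3'$ holds.

### Step 4. $\mathcal S_1\Leftrightarrow\mathcal S_2$

Clearly $\mathcal S_1$ implies $\mathcal S_2$. For the converse, use $DU^m=U^mD+mU^{m-1}$ to move all $D$'s to the right. This gives a finite sum
$$
\phi(u)-\phi(v)=\sum_{j\ge0} g_j(U)\,D^j
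$$
with polynomials $g_j$. If some $g_j$ is nonzero, take the least such $j$. The sum then sends $x^j$ to $j!\,g_j(x)\ne0$. So $\mathcal S_2$ forces every $g_j$ to vanish, which gives $\mathcal S_1$.

Steps 1–4 connect all seven statements. $\blacksquare$

## 4. An example and three by-products

Take $u=UDUUDDDU$ and $v=DUUUDDUD$, which satisfy $\mathcal S_4$. The cut (1) gives $a=UDUUDD$ and $b=DU$, with $q$ empty.

The flip gives $\omega(ab)=v$ at once. The commutation gives $ba=DUUDUUDD$. Cancelling the common prefix $DUU$ of $ba$ and $v$ leaves $DUUDD$ and $UDDUD$. Their final height is negative, so we cut with the roles of $D$ and $U$ interchanged. The commutation $DU\cdot UD\cdot D\to UD\cdot DU\cdot D$ finishes the process.

Two further theorems of [1] follow immediately, as does a bound on the number of moves.

**Corollary 1** ([1, Theorem 2.3]). *If $u$ is balanced, then $\phi(u)=\phi(\omega(u))$, and $u$ and $\omega(u)$ are connected by balanced commutations.*

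*Proof.* The two words differ by one flip, so they satisfy $\mathcal S_6$. $\blacksquare$

A nonempty balanced word is *irreducible* if its walk is at $0$ only at its two ends.

**Corollary 2** ([1, Theorem 9.1]). *In $\mathcal S_5$ it suffices to commute irreducible balanced words with different first letters.*

*Proof.* Run Step 1 with these restricted commutations, which are also stable under interchanging $D$ and $U$. In (1), the word $b$ is irreducible and begins with $D$. The walk of $a$ never goes below $0$, so $a$ is a product of irreducible words that begin with $U$. Moving $b$ past them one at a time turns $abq$ into $baq$. $\blacksquare$

**Corollary 3.** *Suppose $\phi(u)=\phi(v)$. Let $m$ be the smaller of the number of $D$'s and the number of $U$'s in $u$. Then $u$ and $v$ are connected by at most $\max(m-1,0)$ balanced commutations, and also by at most that many balanced flips.*

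*Proof.* Follow the induction in Step 1. The two words have the same letter counts. Moves preserve $m$, and cancelling a letter never increases it. When a move is made we have $f(u)\ge0$, so $m$ counts the $D$'s. The words $a$ and $b$ in (1) are nonempty and balanced, so $m\ge2$. The letter cancelled next is $D$, which lowers $m$ by one. $\blacksquare$
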